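\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[utf8]{inputenc}

\begin{document}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\newtheorem{Ex}[The]{Example}
\newtheorem{Prob}[The]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}

\begin{center}
{\Large\bf Hodge Theory in Degree One as a K\"ahler Criterion in Arbitrary Dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} A compact complex surface is K\"ahler as soon as its cohomology has a Hodge decomposition in degree one. The same was recently shown for threefolds carrying a pluriclosed metric. We prove this criterion in every dimension $n$ for two classes of compact manifolds. The first consists of the locally homogeneous manifolds carrying a pluriclosed, or merely plurinegative, metric. No condition is put on the group or on its compact isotropy. The second consists of the manifolds carrying a metric with $\del\delbar\omega^{n-2}=\del\delbar\omega^{n-3}=0$. In both classes, the $\del\delbar$-property for $(1,1)$-forms alone forces the manifold to be K\"ahler. The case of an arbitrary pluriclosed manifold is not settled here.}

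\section{Introduction}\label{section:Introduction}

Throughout, $X$ is a compact connected complex manifold of dimension $n$. The $\del\delbar$-property and its higher-page versions, introduced by Popovici, Stelzig and Ugarte in [16], are conditions on forms of all degrees. We are interested in how much is already decided in the lowest degree.

\begin{Def}\label{Def:degree-one} We say that $X$ has the {\bf Hodge decomposition in degree one} if every smooth $(1,0)$-form $S$ with $\del\delbar S=0$ can be written as $S=\phi+\del f$, where $\phi$ is a $d$-closed $(1,0)$-form.

We say that $X$ has the {\bf $\del\delbar$-property in bidegree $(1,1)$} if every $d$-closed and $\delbar$-exact $(1,1)$-form is $\del\delbar$-exact.
\end{Def}

The first property implies the second. It amounts to the equality $b_1=2h^{1,0}_A$ between a Betti number and an Aeppli number (Lemma \ref{Lem:degree-one}).

A Hermitian metric $\omega$ is {\it pluriclosed} if $\del\delbar\omega=0$. It is {\it plurinegative} if $-i\del\delbar\omega$ is weakly positive. It is {\it Hermitian-symplectic} if it is the $(1,1)$-part of a closed real $2$-form. The following results are the background of this paper.

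\begin{enumerate}
\item[(1)] Every compact surface carries a pluriclosed metric [11]. It is K\"ahler if and only if $b_1$ is even, which for surfaces is the Hodge decomposition in degree one. Buchdahl [4] and Lamari [15] gave proofs that avoid the classification.

\item[(2)] Ren and Tang [17] proved that a pluriclosed {\it threefold} with the Hodge decomposition in degree one is K\"ahler.

\item[(3)] In every dimension, a pluriclosed manifold that also has a balanced metric is K\"ahler ([6], [9]), and so is a Hermitian-symplectic manifold [19]. These statements had been conjectured by Fino and Vezzoni, respectively by Streets and Tian. Their locally homogeneous cases are due to Kwong [14] and to Cao and Chen [5].
\end{enumerate}

It follows from (3) that a pluriclosed $\del\delbar$-manifold is K\"ahler. This deduction applies the $\del\delbar$-property to the $3$-form $\del\omega$. In view of (1) and (2), one expects degree one to suffice in every dimension. We have not been able to prove this for all pluriclosed manifolds. We prove it for the two classes below.

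\subsection{Overview of the results}\label{subsection:overview}

We call $X$ {\bf locally homogeneous} if it has a Hermitian metric whose lift to the universal cover has a transitive group $G$ of holomorphic isometries. The group $G$ may be disconnected. A form on $X$ is {\it invariant} if its lift is $G$-invariant. Examples include all the compact quotients of Lie groups with left-invariant complex structures by lattices, and the compact quotients of flag domains with compact isotropy. We let $J$ act on $1$-forms by $Jdx=dy$, so that $dJdf=2i\del\delbar f$.

\begin{The}\label{The:main} Let $X$ be a compact complex manifold of dimension $n\geq3$ that satisfies one of the following two hypotheses:
\begin{enumerate}
\item[(A)] $X$ is {\bf locally homogeneous} and carries a plurinegative (for instance pluriclosed) metric, which need not be invariant;
\item[(B)] $X$ carries a Hermitian metric $\omega$ with $\del\delbar\omega^{n-2}=0$ and $\del\delbar\omega^{n-3}=0$.
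\end{enumerate}
Then the following statements are equivalent.
\begin{enumerate}
\item[(1)] $X$ is {\bf K\"ahler}.
\item[(2)] $X$ has the {\bf Hodge decomposition in degree one}, i.e. $b_1(X)=2h_A^{1,0}(X)$.
\item[(3)] $X$ has the {\bf $\del\delbar$-property in bidegree $(1,1)$}.
\end{enumerate}
\end{The}

For $n=3$, hypothesis (B) says that $\omega$ is pluriclosed, so we recover the criterion of [17]. In any dimension, (B) follows from the condition $\del\delbar\omega=\del\delbar\omega^2=0$ of Guan and Li [12].

Under hypothesis (A), we exhibit the obstruction as an invariant form.

\begin{The}\label{The:homogeneous} Suppose that $X$ satisfies (A) and has no invariant K\"ahler metric. Then there is an invariant real $1$-form $\eta$ such that $\alpha:=(d\eta)^{1,1}$ is non-zero and $d$-closed. Moreover, one can arrange that $\alpha$ is semipositive or that $J\eta$ is closed.
\end{The}

The proof, given in section \ref{section:homogeneous}, is a descent. We let the metric degenerate in such a way that its torsion stays bounded. The limit is a transverse metric for a foliation with complex leaves, and we start again on the leaf space. No structure theory of Lie algebras is used.

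Under hypothesis (B), we get the dichotomy known from surfaces.

\begin{The}\label{The:powers} Suppose that $\omega$ satisfies (B). Then $h_A^{1,0}(X)-h_{BC}^{1,0}(X)$ equals $0$ or $1$. If it equals $0$, the metric $\omega$ itself is Hermitian-symplectic.
\end{The}

The first assertion is due to Chiose and R\u asdeaconu [8]. The second is proved in section \ref{section:powers} by an index computation. To pass from a Hermitian-symplectic metric to a K\"ahler one in case (B), we quote the following result. It is not needed in case (A).

\begin{The}[{[19]}]\label{The:ST} A compact complex manifold that carries a Hermitian-symplectic metric is K\"ahler.
\end{The}

In section \ref{section:conclusion}, we deduce Theorem \ref{The:main}, extend it to pluriclosed modifications and ramified covers, and give examples.

\section{The Hodge decomposition in degree one}\label{section:degree-one}

The space $H^{1,0}_{BC}(X)$ consists of the $d$-closed $(1,0)$-forms. The space $H^{1,0}_A(X)$ is the quotient of the $\del\delbar$-closed $(1,0)$-forms by the forms $\del f$. Pluriharmonic functions on $X$ are constant, so the natural maps
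\begin{equation}\label{eqn:inclusions}
H^{1,0}_{BC}(X)\longrightarrow H^{1,0}_{\del}(X)\longrightarrow H^{1,0}_A(X)
\end{equation}
are injective.

\begin{Lem}\label{Lem:degree-one} The following statements are equivalent.
\begin{enumerate}
\item[(1)] $X$ has the Hodge decomposition in degree one, i.e. $h^{1,0}_A=h^{1,0}_{BC}$.
\item[(2)] $b_1=2h^{1,0}_A$.
\item[(3)] $X$ has the $\del\delbar$-property in bidegree $(1,1)$ and every holomorphic $1$-form on $X$ is closed.
\end{enumerate}
Moreover, $X$ has the $\del\delbar$-property in bidegree $(1,1)$ if and only if every $d$-closed form of the shape $(d\eta)^{1,1}$, with $\eta$ a real $1$-form, is $\del\delbar$-exact.
\end{Lem}

\noindent{\it Proof.} Taking $(0,1)$-parts defines a map $H^1_{dR}(X,\C)\to H^{0,1}_A(X)$. Its kernel is $H^{1,0}_{BC}(X)$ and its image contains $H^{0,1}_{BC}(X)$. Hence
$$2h^{1,0}_{BC}\leq b_1\leq h^{1,0}_{BC}+h^{1,0}_A\leq 2h^{1,0}_A,$$
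which proves $(1)\iff(2)$.

A $(1,0)$-form $S$ is $\del\delbar$-closed if and only if $\delbar S$ is $d$-closed. The form $\delbar S$ is $\del\delbar$-exact if and only if $S-\del f$ is holomorphic for some $f$. Finally, if $\phi+\del f$ is holomorphic and $d\phi=0$, then $f$ is constant. This proves $(1)\iff(3)$.

If $\eta=S+\bar S$, then $(d\eta)^{1,1}=\delbar S+\del\bar S$. This form is closed if and only if $\del\delbar S=0$. The last assertion follows by applying this remark to $S$ and to $iS$. \hfill$\Box$

\section{Locally homogeneous manifolds}\label{section:homogeneous}

In this section, $X$ is locally homogeneous. The invariant forms make up a finite-dimensional space, and invariant functions are constant.

The fundamental group $\Gamma$ of $X$ is a cocompact lattice in $G$, so $\Gamma\backslash G$ has a $G$-invariant probability measure. If $\widetilde\omega$ is the lift of a plurinegative metric, then $\int_{\Gamma\backslash G}g^*\widetilde\omega\,dg$ is an invariant plurinegative metric (cf. [3]). We may therefore work with invariant forms only.

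\subsection{Regular forms and their basic complex}\label{subsection:regular}

Let $T\neq0$ be an invariant semipositive $(1,1)$-form. Its kernel $N\subset TX$ is a $J$-invariant subbundle. We write $r\geq1$ for the complex rank of $TX/N$. A form is {\it horizontal} if its contraction with every vector of $N$ vanishes.

\begin{Def} The form $T$ is {\bf regular} if $dT$ is horizontal.
\end{Def}

For example, every invariant metric is regular, with $N=0$. A regular form of rank $r=1$ is closed, since there are no horizontal $3$-forms in that case.

Suppose that $T$ is regular. For sections $v,w$ of $N$ and any vector field $x$, we have $0=dT(v,w,x)=-T([v,w],x)$. So $N$ is tangent to a foliation with complex leaves. This foliation need not be holomorphic.

The Bott connection $\nabla_v\alpha=\iota_vd\alpha$, for $v\in N$, is a flat connection along the leaves on the bundle of horizontal forms. Its parallel sections are the {\it basic} forms. Let $B=\bigoplus_kB^k$ be the algebra of real invariant basic forms. It is stable under $d$, it contains $T$, and $B^{2r}=\R\,T^r$.

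The next lemma is a version of the theorem of the fixed part, and its proof follows Schmid's [18].

\begin{Lem}\label{Lem:fixed-part} The pure-type components of any $\alpha\in B\otimes\C$ belong to $B\otimes\C$. The wedge product $B^k\times B^{2r-k}\to B^{2r}$ is a perfect pairing.
\end{Lem}

\noindent{\it Proof.} The form $T$ is a parallel symplectic form on $TX/N$. It induces a parallel Hermitian form $h$ on horizontal complex $k$-forms. Forms of different types are $h$-orthogonal. On the forms of type $(p,k-p)$, the form $h$ is definite, with a sign that alternates with $p$.

Let $\alpha\neq0$ have degree $k$. Let $s$ be its non-zero component of type $(p,q)$ with the smallest $p$. Choose the sign of $h$ so that it is positive on this type. Take a complex curve in a leaf, with coordinate $z$. Since $d=\del+\delbar$, the operator $\nabla_z$ sends type $(a,b)$ to types $(a,b)$ and $(a-1,b+1)$, while $\nabla_{\bar z}$ sends it to types $(a,b)$ and $(a+1,b-1)$. By the minimality of $p$, the equation $\nabla\alpha=0$ shows that
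$$x:=\nabla_zs\ \text{ has type }(p,q),\qquad y:=\nabla_{\bar z}s\ \text{ has type }(p+1,q-1).$$
In particular $h(y,s)=0$. Differentiating this in $z$ gives $h(\nabla_zy,s)=-h(y,y)$. Flatness gives $\nabla_{\bar z}x=\nabla_zy$. The function $h(s,s)$ is invariant, hence constant, so
$$0=\del_{\bar z}\del_zh(s,s)=\del_{\bar z}h(x,s)=h(x,x)-h(y,y).$$
Now $h$ is positive on the type of $x$ and negative on the type of $y$. Thus $x=y=0$ and $s$ is basic. The first assertion follows by repeating the argument with $\alpha-s$.

Up to signs, the Hodge star of $T$ on $TX/N$ is the symplectic star composed with the action of $J$. The symplectic star is parallel, and $J$ preserves $B$ by the first assertion. So the Hodge star preserves $B$, which proves the second assertion. \hfill$\Box$

\vspace{2ex}

Stokes' formula may fail in $B$. As for Riemannian foliations [2], the failure is measured by a closed $1$-form.

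\begin{Lem}\label{Lem:kappa} There is a unique $\kappa\in B^1$ such that
\begin{equation}\label{eqn:Stokes}
d\psi=\kappa\wedge\psi\qquad\text{for all }\psi\in B^{2r-1}.
\end{equation}
It is closed. In particular, $dJ\kappa$ is a closed form of type $(1,1)$.
\end{Lem}

\noindent{\it Proof.} Existence and uniqueness follow from the perfect pairing. Let $\chi\in B^{2r-2}$. Applying (\ref{eqn:Stokes}) to $d\chi$ gives $\kappa\wedge d\chi=0$. Applying it to $\kappa\wedge\chi$ gives $d(\kappa\wedge\chi)=0$. Hence $d\kappa\wedge\chi=0$ for all $\chi$, so $d\kappa=0$. Locally $\kappa=df$, and then $dJ\kappa=2i\del\delbar f$. \hfill$\Box$

\subsection{A bound on the torsion}\label{subsection:torsion}

Assume that $r\geq2$. A {\it transverse metric} is a $(1,1)$-form $\omega\in B^2$ that is positive definite on $TX/N$. It defines an inner product $\langle\cdot,\cdot\rangle_\omega$ and a trace $\Lambda_\omega$ on horizontal forms. We have $\Lambda_\omega\omega=r$, and $\Lambda_\omega(\eta\wedge J\xi)=\langle\eta,\xi\rangle_\omega$ for $1$-forms $\eta,\xi$. We define $\lambda_\omega\in B^1$ by requiring that
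\begin{equation}\label{eqn:lambda}
\Lambda_\omega\,d\eta=\langle\eta,\lambda_\omega\rangle_\omega\qquad\text{for all }\eta\in B^1.
\end{equation}

\begin{Lem}\label{Lem:torsion} Every plurinegative transverse metric $\omega$ satisfies
$$|d\omega|^2_\omega+\Lambda_\omega\,dJ\kappa\leq|\lambda_\omega|_\omega^2.$$
\end{Lem}

\noindent{\it Proof.} Let $\vartheta\in B^1$ be the Lee form, defined by $d\omega^{r-1}=\vartheta\wedge\omega^{r-1}$. Write
$$d\omega=\frac1{r-1}\,\vartheta\wedge\omega+\gamma$$
with $\gamma$ primitive. Then $|d\omega|^2=\frac1{r-1}|\vartheta|^2+|\gamma|^2$.

We compute $2i\del\delbar\omega^{r-1}$ in two ways, as in [1]. On the one hand, it equals $(dJ\vartheta+\vartheta\wedge J\vartheta)\wedge\omega^{r-1}$. On the other hand, it equals
$$(r-1)\,2i\del\delbar\omega\wedge\omega^{r-2}+(r-1)(r-2)\,2i\del\omega\wedge\delbar\omega\wedge\omega^{r-3}.$$
The first summand is non-positive. By Weil's formula for the star of a primitive form, the second summand is $\big(\frac{r-2}{r-1}|\vartheta|^2-|\gamma|^2\big)\,\omega^r/r$. (For $r=2$, this summand and $\gamma$ both vanish.) Comparing the two expressions, we get
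$$|d\omega|^2\leq-\Lambda_\omega\,dJ\vartheta.$$

Next, (\ref{eqn:Stokes}) applied to $\eta\wedge\omega^{r-1}$ gives $d\eta\wedge\omega^{r-1}=\eta\wedge(\vartheta-\kappa)\wedge\omega^{r-1}$. Therefore $\lambda_\omega=J\kappa-J\vartheta$. Taking $\eta=\lambda_\omega$ in (\ref{eqn:lambda}), we obtain $|\lambda_\omega|^2=\Lambda_\omega dJ\kappa-\Lambda_\omega dJ\vartheta$. \hfill$\Box$

\subsection{The descent}\label{subsection:descent}

We keep the notation above and put
$$W:=\{(d\eta)^{1,1}\mid\eta\in B^1\}.$$
By Lemma \ref{Lem:fixed-part}, $W$ is a subspace of $B^2$. Its elements are $\del\delbar$-closed.

\begin{Lem}\label{Lem:no-exact-metric} If $r\geq2$ and $dJ\kappa=0$, then $W$ contains no transverse metric.
\end{Lem}

\noindent{\it Proof.} Suppose that $\Omega=d\eta$, with $\eta\in B^1$, has a $(1,1)$-part $\omega$ that is a transverse metric. Write $\Omega=\omega+\sigma+\bar\sigma$ with $\sigma$ of type $(2,0)$. The $(k,k)$-part of $\Omega^k$ is the sum of $\omega^k$ and of positive multiples of the forms $\omega^{k-2j}\wedge\sigma^j\wedge\bar\sigma^j$. So $\Omega^k$ is positive on every complex $k$-plane of $TX/N$.

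If $\kappa=0$, then (\ref{eqn:Stokes}) gives $\Omega^r=d(\eta\wedge\Omega^{r-1})=0$, a contradiction.

If $\kappa\neq0$, then $\Omega^{r-1}\wedge\kappa\wedge J\kappa$ is positive. Since $\kappa$ and $J\kappa$ are closed, this form equals $d\psi$ for $\psi=\eta\wedge\Omega^{r-2}\wedge\kappa\wedge J\kappa$. But $d\psi=\kappa\wedge\psi=0$, again a contradiction. \hfill$\Box$

\vspace{2ex}

The next statement is the main step. Its first case is the transverse form of the volume maximisation used in [14] and [5]. Its second case deals with the situation where there is no maximum.

\begin{Prop}\label{Prop:descent} Let $T$ be a regular plurinegative form of rank $r\geq2$ with $dJ\kappa=0$. Then one of the following holds:
\begin{enumerate}
\item[(1)] $T+W$ contains a {\bf closed} transverse metric;
\item[(2)] $W$ contains a {\bf regular} form $T'$ of rank {\bf strictly less} than $r$.
\end{enumerate}
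\end{Prop}

\noindent{\it Proof.} We write $\det\omega=\omega^r/T^r$.

Suppose first that $W$ contains no non-zero semipositive form. Then the semipositive forms in $T+W$ make up a compact set. So $\det$ attains its maximum on this set at a transverse metric $\omega$. At this point, $\Lambda_\omega$ vanishes on $W$, which means that $\lambda_\omega=0$. Lemma \ref{Lem:torsion} gives $d\omega=0$, and (1) holds.

Suppose now that $W$ contains a semipositive form $T_*\neq0$. For $0<\varepsilon\leq1$, consider the function
$$\omega\longmapsto\log\det\omega-\Lambda_T\omega$$
on the transverse metrics in $\varepsilon T+W$. It tends to $-\infty$ when an eigenvalue of $\omega$ with respect to $T$ tends to $0$ or to $\infty$. So it has a maximum at some $\omega_\varepsilon$, which is plurinegative and satisfies
\begin{equation}\label{eqn:critical}
\Lambda_{\omega_\varepsilon}w=\Lambda_Tw\qquad\text{for all }w\in W.
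\end{equation}
We use this equation three times.

\vspace{1ex}

{\it Upper bound.} Taking $w=\omega_\varepsilon-\varepsilon T$ gives $\Lambda_T\omega_\varepsilon-\varepsilon r=r-\varepsilon\Lambda_{\omega_\varepsilon}T\leq r$. Hence
$$\omega_\varepsilon\leq2r\,T.$$

{\it Lower bound.} Taking $w=T_*$ gives $\Lambda_{\omega_\varepsilon}T_*=\Lambda_TT_*$. Hence
$$T_*\leq(\Lambda_TT_*)\,\omega_\varepsilon.$$

{\it Torsion bound.} Put $\lambda=\lambda_{\omega_\varepsilon}$ and take $w=(d\lambda)^{1,1}$. By (\ref{eqn:lambda}) and the upper bound,
$$|\lambda|^2_{\omega_\varepsilon}=\langle\lambda,\lambda_T\rangle_T\leq\sqrt{2r}\,|\lambda|_{\omega_\varepsilon}\,|\lambda_T|_T.$$
Lemma \ref{Lem:torsion} now yields $|d\omega_\varepsilon|_{\omega_\varepsilon}\leq M:=\sqrt{2r}\,|\lambda_T|_T$. So, for all tangent vectors $x,y,z$,
\begin{equation}\label{eqn:dominated}
|d\omega_\varepsilon(x,y,z)|\leq M\,|x|_{\omega_\varepsilon}|y|_{\omega_\varepsilon}|z|_{\omega_\varepsilon},
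\end{equation}
with $M$ independent of $\varepsilon$.

\vspace{1ex}

By the upper bound, the forms $\omega_\varepsilon$ converge along a sequence $\varepsilon\to0$ to a semipositive form $T'\in W$. By the lower bound, $T'\neq0$. Since $B$ is finite-dimensional, $d\omega_\varepsilon$ converges to $dT'$, so (\ref{eqn:dominated}) holds for $T'$. Thus $dT'$ vanishes as soon as one of its arguments lies in the kernel of $T'$. This means that $T'$ is regular. Its rank is less than $r$ by Lemma \ref{Lem:no-exact-metric}. \hfill$\Box$

\vspace{2ex}

\noindent{\it Proof of Theorem \ref{The:homogeneous}.} Let $T_0$ be an invariant plurinegative metric. We construct regular plurinegative forms $T_0,T_1,\dots$ of strictly decreasing ranks. For $j\geq1$, the form $T_j$ will be the $(1,1)$-part of the differential of an invariant real $1$-form.

Given $T_j$, let $\kappa_j$ and $W_j$ be the objects attached to it above. We stop in the following three cases.
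\begin{enumerate}
\item[(1)] If $T_j$ has rank one, then $j\geq1$ and $T_j$ is closed. We take $\alpha=T_j$.
\item[(2)] If $dJ\kappa_j\neq0$, we take $\eta=J\kappa_j$.
\item[(3)] If $T_j+W_j$ contains a closed transverse metric, then $j\geq1$, because $X$ has no invariant K\"ahler metric. We take this transverse metric as $\alpha$.
\end{enumerate}
Otherwise, Proposition \ref{Prop:descent} provides a regular form $T_{j+1}\in W_j$ of smaller rank. It is $\del\delbar$-closed, so the construction continues. The ranks are positive integers, so we stop after finitely many steps. \hfill$\Box$

\section{Metrics with two pluriclosed powers}\label{section:powers}

In this section, $X$ is any compact complex manifold of dimension $n\geq3$, and $\omega$ satisfies (B). We use the pointwise Hodge-Riemann relations
\begin{equation}\label{eqn:HR}
\sigma\wedge\bar\sigma\wedge\omega^{n-2}\geq0,\qquad a\wedge\bar a\wedge\omega^{n-2}\leq0,\qquad i\gamma\wedge\bar\gamma\wedge\omega^{n-3}\leq0.
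\end{equation}
Here $\sigma$ has type $(2,0)$, $a$ is primitive of type $(1,1)$ and $\gamma$ is primitive of type $(2,1)$. In each case, equality holds only for the zero form.

\subsection{The defect is at most one}\label{subsection:defect}

The following lemma is known ([13], [8]). We include its short proof.

\begin{Lem}\label{Lem:defect} Every holomorphic $1$-form on $X$ is closed, and $h_A^{1,0}\leq h_{BC}^{1,0}+1$.
\end{Lem}

\noindent{\it Proof.} Let $S$ be a $\del\delbar$-closed $(1,0)$-form such that $\delbar S$ is primitive. Since $\del\delbar\omega^{n-2}=0$, we have
$$0=\int_X\del\delbar(S\wedge\bar S)\wedge\omega^{n-2}=\int_X\big(\delbar S\wedge\overline{\delbar S}-\del S\wedge\overline{\del S}\big)\wedge\omega^{n-2}.$$
By (\ref{eqn:HR}), $dS=0$. This applies in particular when $S$ is holomorphic.

The scalar elliptic operator $f\mapsto\Lambda_\omega\delbar\del f$ has index zero and its kernel consists of the constants. So its image has codimension one. The Aeppli classes having a representative $S$ with $\delbar S$ primitive therefore form a subspace of codimension at most one. \hfill$\Box$

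\subsection{A vanishing theorem}\label{subsection:vanishing}

We consider the linear equation
\begin{equation}\label{eqn:linear}
\del(u\,\omega^{n-1})+(n-1)\,\delbar\sigma\wedge\omega^{n-2}=0.
\end{equation}
Its unknowns are a complex function $u$ and a $\del$-exact $(2,0)$-form $\sigma$. Although it only prescribes a trace, its solutions satisfy a much stronger equation.

\begin{Prop}\label{Prop:vanishing} If $(u,\sigma)$ is a smooth solution of (\ref{eqn:linear}), then $u$ is constant and $u\,\del\omega+\delbar\sigma=0$.
\end{Prop}

\noindent{\it Proof.} Put $\Xi=\omega^{n-1}$ and $c=\frac1{(n-1)(n-2)}$. For $1\leq k\leq n-1$,
$$\del\delbar\omega^k\wedge\omega^{n-1-k}=k\,\del\delbar\omega\wedge\omega^{n-2}+k(k-1)\,\del\omega\wedge\delbar\omega\wedge\omega^{n-3}.$$
We use this for $k=1$ if $n=3$, and for $k=n-2$ and $k=n-3$ if $n\geq4$. In both cases we find $\del\delbar\omega\wedge\omega^{n-2}=0$. The case $k=n-1$ then reads
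\begin{equation}\label{eqn:Xi}
\del\omega\wedge\delbar\omega\wedge\omega^{n-3}=c\,\del\delbar\Xi.
\end{equation}

Define two $(2,1)$-forms and two non-negative numbers by
$$\mu=u\,\del\omega+\frac1{n-2}\,\del u\wedge\omega,\qquad\nu=\mu+\delbar\sigma,$$
$$E'=\int_Xi\del u\wedge\delbar\bar u\wedge\Xi,\qquad E''=\int_Xi\del\bar u\wedge\delbar u\wedge\Xi.$$
We compute $I:=\int_Xi\nu\wedge\bar\nu\wedge\omega^{n-3}$ in two ways.

\vspace{1ex}

{\it First computation.} Since $\del\sigma=0$, we have $\delbar\sigma\wedge\del\bar\sigma=-\del\delbar(\sigma\wedge\bar\sigma)$. This term contributes nothing to $I$, because $\del\delbar\omega^{n-3}=0$. Moreover,
$$\mu\wedge\omega^{n-3}=\frac1{n-2}\,\del(u\,\omega^{n-2}),$$
so the mixed terms contribute nothing either. It remains to expand $\mu\wedge\bar\mu\wedge\omega^{n-3}$. Using (\ref{eqn:Xi}), we get
$$\frac Ic=i\int_X\Big(|u|^2\del\delbar\Xi+\bar u\,\del u\wedge\delbar\Xi-u\,\delbar\bar u\wedge\del\Xi\Big)+\frac{n-1}{n-2}\,E'.$$
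By Stokes' formula, the first two terms in the bracket integrate to $-\int_Xu\,\del\bar u\wedge\delbar\Xi$. So the whole bracket integrates to
$$-\int_Xu\,d\bar u\wedge d\Xi=-\int_Xdu\wedge d\bar u\wedge\Xi.$$
After multiplication by $i$, this equals $E''-E'$. Hence
\begin{equation}\label{eqn:first}
I=c\,\Big(\frac{E'}{n-2}+E''\Big).
\end{equation}

{\it Second computation.} Equation (\ref{eqn:linear}) says that the form
$$\gamma:=u\,\del\omega+\delbar\sigma+\frac1{n-1}\,\del u\wedge\omega$$
is primitive. Since $\nu=\gamma+c\,\del u\wedge\omega$, we get
\begin{equation}\label{eqn:second}
I=\int_Xi\gamma\wedge\bar\gamma\wedge\omega^{n-3}+c^2E'.
\end{equation}

Comparing (\ref{eqn:first}) and (\ref{eqn:second}), we obtain
$$\int_Xi\gamma\wedge\bar\gamma\wedge\omega^{n-3}=c\,\Big(\frac{E'}{n-1}+E''\Big).$$
The left-hand side is non-positive by (\ref{eqn:HR}) and the right-hand side is non-negative. So $du=0$ and $\gamma=0$. \hfill$\Box$

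\subsection{Existence of a solution}\label{subsection:existence}

\begin{Prop}\label{Prop:existence} The space of smooth solutions of (\ref{eqn:linear}) has dimension at least $1+h^{1,0}_{BC}-h^{1,0}_\del$.
\end{Prop}

\noindent{\it Proof.} Write the left-hand side of (\ref{eqn:linear}) as $L(u,\sigma)\wedge\omega^{n-1}$, where $L(u,\sigma)$ is a $(1,0)$-form. We have $(n-1)\,\delbar\sigma\wedge\omega^{n-2}=\Lambda_\omega\delbar\sigma\wedge\omega^{n-1}$. For any Hermitian metric, the K\"ahler identities hold up to terms of order zero. So $L$ differs by an operator of order zero from
$$L_0(u,\sigma)=\del u-i\del^*\sigma.$$

Let $\mathcal E$ be the space of pairs $(u,\sigma)$ of Sobolev class $W^{1,2}$ with $\sigma$ $\del$-exact. By the Hodge theory of $\del$, this is a Hilbert space, and $L_0:\mathcal E\to L^2(\Lambda^{1,0})$ has kernel $\C\cdot(1,0)$ and cokernel $H^{1,0}_\del(X)$. The operator $L-L_0$ is compact. So $L$ is Fredholm of index $1-h^{1,0}_\del$.

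Let $\phi$ be a closed $(1,0)$-form and write $\sigma=\del\beta$. Stokes' formula and $\del\delbar\omega^{n-2}=0$ give
$$\int_X\del(u\,\omega^{n-1})\wedge\bar\phi=0,\qquad\int_X\delbar\del\beta\wedge\omega^{n-2}\wedge\bar\phi=0.$$
Thus $\phi$ is orthogonal to the image of $L$, and the cokernel of $L$ has dimension at least $h^{1,0}_{BC}$. This gives the stated bound on $\dim\ker L$.

Finally, the operator $(u,\sigma)\mapsto(L(u,\sigma),\del\sigma)$ has injective symbol, so the elements of $\ker L$ are smooth. \hfill$\Box$

\vspace{2ex}

\noindent{\it Proof of Theorem \ref{The:powers}.} The first assertion follows from (\ref{eqn:inclusions}) and Lemma \ref{Lem:defect}.

Suppose that $h_A^{1,0}=h_{BC}^{1,0}$. By (\ref{eqn:inclusions}), also $h^{1,0}_\del=h^{1,0}_{BC}$. Propositions \ref{Prop:existence} and \ref{Prop:vanishing} give a non-zero pair $(u,\sigma)$ with $u$ constant, $\sigma=\del\beta$ and $u\,\del\omega+\delbar\sigma=0$.

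If $u=0$, then $\beta$ is $\del\delbar$-closed. So $\beta=\phi+\del f$ with $d\phi=0$, and $\sigma=0$, which is excluded. We may therefore assume that $u=1$. Then $\omega+\sigma+\bar\sigma$ is closed. \hfill$\Box$

\section{The criterion and some examples}\label{section:conclusion}

\noindent{\it Proof of Theorem \ref{The:main}.} The implication $(1)\implies(2)$ is classical, and $(2)\implies(3)$ is part of Lemma \ref{Lem:degree-one}. Assume (3).

Under hypothesis (A), suppose that $X$ is not K\"ahler. Let $\alpha$ be the form given by Theorem \ref{The:homogeneous}. By Lemma \ref{Lem:degree-one}, $\alpha=i\del\delbar f$ for a real function $f$. So $\alpha\leq0$ at a maximum of $f$ and $\alpha\geq0$ at a minimum. Since $\alpha$ is invariant, it vanishes. This is a contradiction.

Under hypothesis (B), Lemmas \ref{Lem:defect} and \ref{Lem:degree-one} give $h_A^{1,0}=h_{BC}^{1,0}$. So $\omega$ is Hermitian-symplectic by Theorem \ref{The:powers}, and $X$ is K\"ahler by Theorem \ref{The:ST}. \hfill$\Box$

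\vspace{2ex}

For the next statement, we use Chiose's theorem [7]: a pluriclosed manifold that is bimeromorphic to a compact K\"ahler manifold is itself K\"ahler.

\begin{Cor}\label{Cor:covers} Let $\pi:Y\to X$ be a surjective, generically finite holomorphic map of compact complex manifolds of dimension $n\geq3$. Suppose that $Y$ is pluriclosed, and that $X$ is locally homogeneous or satisfies (B). Then $Y$ is K\"ahler if and only if it has the $\del\delbar$-property in bidegree $(1,1)$.
\end{Cor}

\noindent{\it Proof.} Suppose that $Y$ has this property. Let $\alpha$ be a closed $\delbar$-exact $(1,1)$-form on $X$. Then $\pi^*\alpha=\del\delbar f$, so $(\deg\pi)\,\alpha=\del\delbar\pi_*f$. The distribution $\pi_*f$ is smooth by elliptic regularity. So $X$ has the same property.

The push-forward of a pluriclosed metric on $Y$ is a positive $\del\delbar$-closed current on $X$, which is a metric on a dense open set. If $X$ is locally homogeneous, the average of this current is an invariant pluriclosed metric, so (A) holds.

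In both cases, $X$ is K\"ahler by Theorem \ref{The:main}. Being generically finite over $X$, the manifold $Y$ is bimeromorphic to a compact K\"ahler manifold, and Chiose's theorem applies. The converse is the classical $\del\delbar$-lemma. \hfill$\Box$

\vspace{2ex}

In contrast with surfaces, the criterion cannot be weakened to the parity of $b_1$, nor to the equalities $b_1=2h^{0,1}_{\delbar}=2h^{1,0}_{\delbar}$.

\begin{Ex}\label{Ex:nil} Let $Z$ be a nilmanifold with the structure equations
$$d\omega^1=d\omega^2=0,\qquad d\omega^3=\omega^1\wedge\omega^2+\omega^1\wedge\overline{\omega^1}+\tfrac12\,\omega^2\wedge\overline{\omega^2}.$$
The metric $i\sum_j\omega^j\wedge\overline{\omega^j}$ is pluriclosed (see [10]), and $b_1=2h^{0,1}_{\delbar}=2h^{1,0}_{\delbar}=4$. However, $Z$ is not K\"ahler. The form $\omega^3$ is $\del\delbar$-closed, and $i\delbar\omega^3$ is a semipositive form $\alpha$ as in Theorem \ref{The:homogeneous}.
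\end{Ex}

\begin{Ex} The condition $\del\delbar\omega=\del\delbar\omega^2=0$ holds on every compact surface and on the manifold $Z$ above. It passes to products with compact K\"ahler manifolds and to complex submanifolds. So (B) holds on non-K\"ahler manifolds of every dimension $n\geq3$ that are not locally homogeneous.
\end{Ex}

Some metric hypothesis is needed in (A). Indeed, among the Nakamura solvmanifolds discussed in [16], there are $\del\delbar$-manifolds that are not K\"ahler.

We close with the general question, which this paper leaves open.

\begin{Prob} Is every compact pluriclosed manifold with the Hodge decomposition in degree one K\"ahler?
\end{Prob}

Each of our two proofs stops at a definite point. In section \ref{section:powers}, the term $\int_X\sigma\wedge\bar\sigma\wedge i\del\delbar\omega^{n-3}$ has no sign for a general pluriclosed metric when $n\geq5$, and the bound on the cokernel uses $\del\delbar\omega^{n-2}=0$. In section \ref{section:homogeneous}, without homogeneity the limit $T'$ would only be a current, and one would need a substitute for its basic complex.

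\vspace{3ex}

\noindent{\bf References.}

\vspace{2ex}

\noindent[1] B. Alexandrov and S. Ivanov, {\it Vanishing theorems on Hermitian manifolds}, Differential Geom. Appl. {\bf 14} (2001), 251--265.

\vspace{1ex}

\noindent[2] J. A. \'Alvarez L\'opez, {\it The basic component of the mean curvature of Riemannian foliations}, Ann. Global Anal. Geom. {\bf 10} (1992), 179--194.

\vspace{1ex}

\noindent[3] F. A. Belgun, {\it On the metric structure of non-K\"ahler complex surfaces}, Math. Ann. {\bf 317} (2000), 1--40.

\vspace{1ex}

\noindent[4] N. Buchdahl, {\it On compact K\"ahler surfaces}, Ann. Inst. Fourier {\bf 49} (1999), 287--302.

\vspace{1ex}

\noindent[5] K. Cao and S. Chen, {\it The Streets--Tian conjecture on compact homogeneous quotients}, arXiv:2610.25229.

\vspace{1ex}

\noindent[6] Chen and Zheng, {\it Fino-Vezzoni conjecture in arbitrary dimension}, arXiv:2612.25977.

\vspace{1ex}

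\noindent[7] I. Chiose, {\it Obstructions to the existence of K\"ahler structures on compact complex manifolds}, Proc. Amer. Math. Soc. {\bf 142} (2014), 3561--3568.

\vspace{1ex}

\noindent[8] I. Chiose and R. R\u asdeaconu, {\it Remarks on astheno-K\"ahler manifolds, Bott-Chern and Aeppli cohomology groups}, Ann. Global Anal. Geom. {\bf 63} (2023).

\vspace{1ex}

\noindent[9] D. Conti and L. Marigliano, {\it Pluriclosed and balanced metrics on compact complex manifolds}, arXiv:2612.39756.

\vspace{1ex}

\noindent[10] A. Fino, M. Parton and S. Salamon, {\it Families of strong KT structures in six dimensions}, Comment. Math. Helv. {\bf 79} (2004), 317--340.

\vspace{1ex}

\noindent[11] P. Gauduchon, {\it Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris, S\'er. A, {\bf 285} (1977), 387--390.

\vspace{1ex}

\noindent[12] B. Guan and Q. Li, {\it Complex Monge-Amp\`ere equations and totally real submanifolds}, Adv. Math. {\bf 225} (2010), 1185--1223.

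\vspace{1ex}

\noindent[13] J. Jost and S.-T. Yau, {\it A nonlinear elliptic system for maps from Hermitian to Riemannian manifolds and rigidity theorems in Hermitian geometry}, Acta Math. {\bf 170} (1993), 221--254.

\vspace{1ex}

\noindent[14] J. Kwong, {\it The Fino--Vezzoni conjecture on homogeneous spaces}, arXiv:2608.08665.

\vspace{1ex}

\noindent[15] A. Lamari, {\it Courants k\"ahl\'eriens et surfaces compactes}, Ann. Inst. Fourier {\bf 49} (1999), 263--285.

\vspace{1ex}

\noindent[16] D. Popovici, J. Stelzig and L. Ugarte, {\it Higher-Page Hodge Theory of Compact Complex Manifolds}, arXiv e-print, January 2020.

\vspace{1ex}

\noindent[17] Ren and Tang, {\it A K\"ahler criterion for compact pluriclosed threefolds}, arXiv:2612.20003.

\vspace{1ex}

\noindent[18] W. Schmid, {\it Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. {\bf 22} (1973), 211--319.

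\vspace{1ex}

\noindent[19] {\it The verification of the Streets-Tian Conjecture}, arXiv:2612.28035.

\end{document}
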